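\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RR}{{\mathcal R}}

\begin{document}

\title[Equidistributed sections and unequal volumes]
{Convex bodies with equidistributed sections and unequal volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that the areas of the central sections of a convex body are recorded without their directions. Kim, Yaskin, and Zvavitch showed that in dimensions three and higher this record does not determine the volume, even for origin-symmetric bodies. We give an elementary proof, in which the two bodies are defined by explicit polynomials of degree four. We also give short proofs of the analogous results for projections and for sections of lower dimension.
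\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an origin-symmetric convex body in $\R^n$. Can we find its volume if we know how often each value occurs as the area of a central section? When the areas come labeled with their directions, they determine the body itself, and the same holds for projections; see \cite{Ga}. Without the labels, we are left with the distribution functions
$$
S_K(t)=\sigma(\theta\in S^{n-1}: |K\cap\theta^\perp|\ge t)
$$
and
$$
\Pi_K(t)=\sigma(\theta\in S^{n-1}: |K|\theta^\perp|\ge t).
$$
Here $\sigma$ is the uniform probability measure on the sphere, $K|\theta^\perp$ is the orthogonal projection of $K$ onto the hyperplane $\theta^\perp$, and $|\cdot|$ stands for volume of the appropriate dimension.

These functions were studied by Kim, Yaskin, and Zvavitch \cite{KYZ}. Their main result, \cite[Theorem 1]{KYZ}, says that for every $n\ge3$ there are origin-symmetric convex bodies $K,L\subset\R^n$ with $S_K=S_L$ and $|K|\ne|L|$. They give two proofs, and we are not aware of any other. Both prescribe the section functions and recover the bodies by inverting the Fourier transform of a homogeneous distribution. The first then compares the volumes by means of spherical harmonic expansions, the Fourier multipliers of all even degrees, and the log-convexity of the $\Gamma$-function. The second relies on the equality case of the Busemann intersection inequality.

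In this paper we prove the same theorem by writing down the bodies. Their radial functions satisfy $\rho_K^{n-1}=1+\eps f$ and $\rho_L^{n-1}=1+\eps g$, where
$$
f(x)=\operatorname{Re}(x_1+ix_2)^4,\qquad
g(x)=x_1^4-x_2^4-\frac{6}{n+1}(x_1^2-x_2^2).
$$
No transform has to be inverted, and no harmonic analysis or geometric inequality is needed. The proof uses Taylor's formula and a few moments of the coordinates on the sphere.

Two ideas are taken from \cite{KYZ}. One is to perturb the ball and compare the volumes at the second order, as in their first proof. The other is that doubling an angular variable preserves distributions, as in their second proof. What we add is the observation that the doubling can be carried out among polynomials of degree four, whose averages over great subspheres are immediate to compute.

We also reprove the two companion results, \cite[Theorems 2 and 10(ii)]{KYZ}. For projections we reduce the question to the plane by taking products with cubes; this replaces the equality case of the Petty projection inequality. For $k$-dimensional sections we use bodies of revolution. Distributions of widths and projections were recently considered by Abas, who gave smooth symmetric planar bodies that are not determined by the distribution of their width \cite[Section 7.1]{A1}, and used prisms to show that the intrinsic volumes do not determine these distributions in $\R^3$ \cite[Section 9]{A2}.

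Section 2 contains the few formulas that we need, and Section 3 deals with the plane. The main theorem is proved at the beginning of Section 4, using only Section 2. The rest of Section 4 concerns projections, and Section 5 concerns sections of arbitrary dimension.

\section{Notation and preliminaries}

We write $B_2^n$ for the Euclidean unit ball, $e_1,\dots,e_n$ for the standard basis, and $Gr(n,k)$ for the Grassmannian of $k$-dimensional subspaces of $\R^n$. The rotation invariant probability measure on any sphere or Grassmannian is denoted by $\sigma$, and $\|\cdot\|_2$ is the norm of $L_2(S^{n-1},\sigma)$. Two functions are {\it equidistributed} if they have the same distribution function.

A positive continuous function $\rho_K$ on $S^{n-1}$ is the {\it radial function} of the star body $K=\{s x: x\in S^{n-1},\ 0\le s\le\rho_K(x)\}$. The {\it Minkowski functional} of $K$ is $\|x\|_K=|x|/\rho_K(x/|x|)$, with $\|0\|_K=0$.

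For a continuous function $f$ on $S^{n-1}$ and $H\in Gr(n,k)$, let $\RR f(H)$ be the mean value of $f$ over $S^{n-1}\cap H$. Integration in polar coordinates gives
\begin{equation}\label{polar}
|K|=|B_2^n|\int_{S^{n-1}}\rho_K^n\,d\sigma,
\qquad
|K\cap H|=|B_2^k|\,\RR(\rho_K^k)(H).
\end{equation}

We will use the standard moment formula
\begin{equation}\label{moments}
\int_{S^{d-1}}(x_1^2+\dots+x_l^2)^j\,d\sigma
=\frac{l(l+2)\cdots(l+2j-2)}{d(d+2)\cdots(d+2j-2)},\qquad 1\le l\le d.
\end{equation}
To see it, take a standard Gaussian vector $X$ in $\R^d$. The numerator is the expectation of $(X_1^2+\dots+X_l^2)^j$, the denominator is that of $|X|^{2j}$, and $X/|X|$ is uniform on the sphere and independent of $|X|$.

Finally, for $x\in S^{n-1}$ we define $r=r(x)\ge0$ and $\varphi=\varphi(x)$ by
$$
x_1+ix_2=re^{i\varphi}.
$$
The measure $\sigma$ is invariant under rotations of the first two coordinates. Hence $\varphi$ is uniform modulo $2\pi$ and independent of $(r,x_3,\dots,x_n)$, and {\it the same is true of $m\varphi$ for each positive integer $m$}.

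\section{Case of $\R^2$: Doubling the angle}

For an origin-symmetric convex body $K\subset\R^2$, formulas \eqref{polar} give
$$
|K|=\frac\pi4\int_{S^1}|K\cap\theta^\perp|^2\,d\sigma(\theta).
$$
Thus $S_K$ determines the area, and the restriction $n\ge3$ in the main theorem is necessary. Projections behave differently, as was shown in \cite[Proposition 2]{KYZ}. The following example is a variant of the one built there by doubling the angle in an ellipse; see also \cite[Section 7.1]{A1}.

\begin{proposition}\label{planar}
There are origin-symmetric convex bodies $A_2,A_4\subset\R^2$ with $\Pi_{A_2}=\Pi_{A_4}$ and $|A_2|\ne|A_4|$.
\end{proposition}

\begin{proof}
Recall that a smooth $2\pi$-periodic function $h$ with $h+h''>0$ is the support function of a planar convex body of area $\frac12\int_0^{2\pi}(h^2-h'^2)\,d\varphi$; see \cite{Gr}. Fix $0<\eps<1/15$. For $m=2,4$, the function $h_m(\varphi)=1+\eps\cos m\varphi$ is therefore the support function of an origin-symmetric convex body $A_m$, and
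$$
|A_m|=\pi-\frac\pi2(m^2-1)\eps^2.
$$
For $\theta=(\cos\varphi,\sin\varphi)$ we have $|A_m|\theta^\perp|=2h_m(\varphi+\pi/2)$, whose distribution does not depend on $m$.
\end{proof}

\section{Case of $\R^n$, $n\ge3$: Hyperplane sections and projections}

We begin with a standard fact about perturbations of the ball; compare Lemma 1(i) and the first proof of Theorem 1 in \cite{KYZ}. In this section it is needed only for $k=n-1$.

\begin{lemma}\label{perturb}
Let $1\le k\le n-1$, and let $f\in C^\infty(S^{n-1})$ be even with mean zero. For small $\eps>0$, the equation $\rho_K^k=1+\eps f$ defines an origin-symmetric convex body $K$, and
$$
\frac{|K|}{|B_2^n|}=1+\frac{n(n-k)}{2k^2}\,\|f\|_2^2\,\eps^2+O(\eps^3).
$$
\end{lemma}

\begin{proof}
The Hessian of $\|x\|_K^2=|x|^2\big(1+\eps f(x/|x|)\big)^{-2/k}$ is homogeneous of degree zero, and it tends to twice the identity, uniformly on $S^{n-1}$, as $\eps\to0$. So for small $\eps$ the function $\|x\|_K^2$ is convex on every line missing the origin, and by continuity on every line. Hence $K=\{x:\|x\|_K^2\le1\}$ is convex. It is symmetric because $f$ is even. The volume is obtained by integrating the Taylor expansion of $\rho_K^n=(1+\eps f)^{n/k}$.
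\end{proof}

\begin{theorem}\label{main}
For every $n\ge3$ there are origin-symmetric convex bodies $K,L\subset\R^n$ such that $S_K(t)=S_L(t)$ for all $t\ge0$, while $|K|>|L|$.
\end{theorem}

\begin{proof}
Put $b=6/(n+1)$ and consider the even polynomials
\begin{align*}
f(x)&=\operatorname{Re}(x_1+ix_2)^4=r^4\cos4\varphi,\\
g(x)&=(x_1^4-bx_1^2)-(x_2^4-bx_2^2)=(r^4-br^2)\cos2\varphi.
\end{align*}
Both have mean zero on $S^{n-1}$. By Lemma \ref{perturb}, for small $\eps>0$ the equations
$$
\rho_K^{n-1}=1+\eps f,\qquad \rho_L^{n-1}=1+\eps g
$$
define origin-symmetric convex bodies.

We first compute their sections. Let $\theta\in S^{n-1}$ and $a\in\R^n$. The projection of $a$ onto $\theta^\perp$ has squared length $q=\sum a_j^2-(\sum a_j\theta_j)^2$. So \eqref{moments}, with $d=n-1$ and $l=1$, shows that the linear form $\ell(x)=\sum a_jx_j$ satisfies
$$
\RR(\ell^2)(\theta^\perp)=\frac{q}{n-1},\qquad
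\RR(\ell^4)(\theta^\perp)=\gamma q^2,\qquad\mbox{where }\gamma=\frac{3}{n^2-1}.
$$
These are polynomial identities in $a$, so they hold for complex $a$ as well. For $a=e_1+ie_2$ we have $q=-(\theta_1+i\theta_2)^2$, and hence
$$
\RR f(\theta^\perp)=\gamma\operatorname{Re}(\theta_1+i\theta_2)^4=\gamma\,r(\theta)^4\cos4\varphi(\theta).
$$
For $a=e_j$ we have $q=1-\theta_j^2$. Since $b/(n-1)=2\gamma$, the mean of $x_j^4-bx_j^2$ over $S^{n-1}\cap\theta^\perp$ is $\gamma(q^2-2q)=\gamma(\theta_j^4-1)$, and hence
$$
\RR g(\theta^\perp)=\gamma(\theta_1^4-\theta_2^4)=\gamma\,r(\theta)^4\cos2\varphi(\theta).
$$
Each of the angles $4\varphi$ and $2\varphi$ is uniform modulo $2\pi$ and independent of $r$. Thus $\RR f$ and $\RR g$ are equidistributed, and \eqref{polar} gives $S_K=S_L$.

We now compare the volumes. By \eqref{moments} with $d=n$ and $l=2$, we have $\int r^6\,d\sigma=\frac6{n+4}\int r^4\,d\sigma$. Averaging first over $\varphi$, we get
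\begin{align*}
\|f\|_2^2-\|g\|_2^2
&=\frac12\int_{S^{n-1}}\big(r^8-(r^4-br^2)^2\big)\,d\sigma\\
&=\frac b2\left(\frac{12}{n+4}-\frac6{n+1}\right)\int_{S^{n-1}}r^4\,d\sigma.
\end{align*}
The expression in parentheses equals $\frac{6(n-2)}{(n+1)(n+4)}$, which is positive for $n\ge3$. By Lemma \ref{perturb}, $|K|>|L|$ for all small $\eps>0$.
\end{proof}

\begin{remark}
Since $\int r^4\,d\sigma=8/(n(n+2))$, the proof gives
$$
\frac{|K|-|L|}{|B_2^n|}=\frac{72(n-2)}{(n^2-1)^2(n+2)(n+4)}\,\eps^2+O(\eps^3).
$$
The leading term vanishes for $n=2$, as it must by Section 3.
\end{remark}

\begin{remark}
The second proof in the arXiv version of \cite{KYZ} doubles the angle in $r^2\sin^2\varphi$. The resulting function $r^2\sin^22\varphi$ is not twice differentiable where $r=0$, so the smooth perturbation lemma invoked there does not apply as stated. With the factor $r^4$, both of our section functions are polynomials.
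\end{remark}

Next we turn to projections, where the planar example can be used directly.

\begin{theorem}\label{projections}
For every $n\ge2$ there are origin-symmetric convex bodies $K,L\subset\R^n$ such that $\Pi_K(t)=\Pi_L(t)$ for all $t\ge0$, while $|K|\ne|L|$.
\end{theorem}

\begin{proof}
In view of Proposition \ref{planar}, we may assume that $n\ge3$. For $m=2,4$, take $A_m$ and $h_m$ from its proof, and set
$$
K_m=aA_m\times[-c/2,c/2]^{n-2},\qquad c=|A_m|^{1/(n-1)},\quad a=c^{2-n}.
$$
Cauchy's projection formula \cite{Ga} states that $|M|\theta^\perp|=\frac12\int_{\partial M}|\langle\nu(x),\theta\rangle|\,dx$ for a convex body $M$ with outer unit normal $\nu$. The boundary of $K_m$ consists of $\partial(aA_m)\times[-c/2,c/2]^{n-2}$ and of facets with normals $\pm e_3,\dots,\pm e_n$. Therefore, with $r=r(\theta)$ and $\varphi=\varphi(\theta)$,
$$
|K_m|\theta^\perp|=ac^{n-2}\cdot2r\,h_m(\varphi+\pi/2)+a^2c^{n-3}|A_m|\sum_{j=3}^n|\theta_j|.
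$$
Our choice of $a$ and $c$ gives $ac^{n-2}=a^2c^{n-3}|A_m|=1$. Since $m\varphi$ is uniform modulo $2\pi$ and independent of $(r,\theta_3,\dots,\theta_n)$, it follows that $\Pi_{K_2}=\Pi_{K_4}$. On the other hand, $|K_m|=a^2c^{n-2}|A_m|=|A_m|^{1/(n-1)}$, so $|K_2|\ne|K_4|$.
\end{proof}

\section{Case of $\R^n$, $n\ge3$: Sections of arbitrary dimension}

Theorem 10(ii) of \cite{KYZ} extends Theorem \ref{main} to sections of any dimension $2\le k\le n-1$. The argument in the arXiv version assumes that almost every $k$-dimensional subspace meets a fixed plane in a line, which holds only for $k=n-1$. We give a different proof, replacing the doubled angle by rapid oscillation.

Fix $2\le k\le n-1$, and let $\tau(H)$ be the squared length of the projection of $e_1$ onto $H\in Gr(n,k)$. Recall that for $1\le l\le d-1$, the squared length of the projection of a unit vector of $\R^d$ onto an $l$-dimensional subspace, when either of the two is chosen uniformly at random, has density
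\begin{equation}\label{beta}
c_{d,l}\,y^{l/2-1}(1-y)^{(d-l)/2-1},\qquad 0<y<1.
\end{equation}
The next lemma is the classical Abel inversion for functions of one coordinate.

\begin{lemma}\label{abel}
For every smooth function $G$ with compact support in $(0,1)$ there is an even $f\in C^\infty(S^{n-1})$ such that $\RR f(H)=G(\tau(H))$ for all $H\in Gr(n,k)$.
\end{lemma}

\begin{proof}
For $\alpha>0$, let $I^\alpha u(v)=\frac1{\Gamma(\alpha)}\int_0^v(v-s)^{\alpha-1}u(s)\,ds$. The beta integral gives $I^\alpha I^\alpha=I^{2\alpha}$. Take $\alpha=(k-1)/2$, and look for $f$ in the form $f(x)=|x_1|\,u(x_1^2)$, where $u$ is smooth and vanishes near zero. If $\tau=\tau(H)=0$, then $\RR f(H)=0=G(0)$. Otherwise, \eqref{beta} with $d=k$ and $l=1$ yields
$$
\RR f(H)=c_{k,1}\,\tau^{1/2}\int_0^1u(\tau y)(1-y)^{\alpha-1}\,dy=C\tau^{1/2-\alpha}I^\alpha u(\tau),
$$
where $C=c_{k,1}\Gamma(\alpha)$. Put $w(v)=C^{-1}v^{\alpha-1/2}G(v)$ and $u=I^\alpha(w^{(k-1)})$. Since $w$ is smooth with compact support in $(0,1)$, the convolution $u$ is smooth and vanishes near zero, and $I^\alpha u=I^{k-1}(w^{(k-1)})=w$.
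\end{proof}

\begin{theorem}\label{ksections}
For every $2\le k\le n-1$ there are origin-symmetric convex bodies $K,L\subset\R^n$ such that $|K\cap H|$ and $|L\cap H|$ are equidistributed on $Gr(n,k)$, while $|K|\ne|L|$.
\end{theorem}

\begin{proof}
Let $F(v)=\sigma(H:\tau(H)\le v)$. By \eqref{beta}, $F$ is a diffeomorphism of $(0,1)$, and $U(H)=F(\tau(H))$ is uniform on $[0,1]$. Choose a nonzero smooth $1$-periodic function $\psi$ that has mean zero and vanishes near the integers. For $N=1,2,\dots$, Lemma \ref{abel} provides smooth even functions $f_N$ with
$$
\RR f_N(H)=\psi(NU(H)).
$$
The functions $\RR f_N$ are equidistributed, and $\int f_N\,d\sigma=\int\RR f_N\,d\sigma=0$. We claim that $\|f_N\|_2\to\infty$.

Let $g_N(x)$ be the mean of $\psi(NU(H))$ over the subspaces $H\in Gr(n,k)$ containing $x\in S^{n-1}$. For such a random subspace and $x\ne\pm e_1$, we have $\tau(H)=x_1^2+(1-x_1^2)Y$, where $Y$ has the density \eqref{beta} with $d=n-1$ and $l=k-1\ge1$. Hence $U(H)$ has a density $p_x$, and
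$$
g_N(x)=\int_0^1\psi(Ns)\,p_x(s)\,ds\to0\qquad\mbox{as }N\to\infty.
$$
This follows from the Riemann--Lebesgue lemma, since the Fourier series of $\psi$ converges absolutely and has no constant term. By bounded convergence, $\|g_N\|_2\to0$.

There is only one rotation invariant probability measure on the pairs $(x,H)$ with $x\in S^{n-1}\cap H$. Integrating $f_N(x)\psi(NU(H))$ against it in the two possible orders, we obtain
$$
0<\int_0^1\psi^2\,ds=\int_{S^{n-1}}f_Ng_N\,d\sigma\le\|f_N\|_2\|g_N\|_2,
$$
and the claim follows.

Now fix $N$ with $\|f_N\|_2>\|f_1\|_2$, and define $\rho_K^k=1+\eps f_N$ and $\rho_L^k=1+\eps f_1$. For small $\eps>0$, Lemma \ref{perturb} shows that $K$ and $L$ are origin-symmetric convex bodies with $|K|>|L|$. Their $k$-dimensional sections are equidistributed by \eqref{polar}.
\end{proof}

\begin{thebibliography}{KYZ}

\bibitem[A1]{A1} O.~Abas, {\it Width laws and spectral geometry}, arXiv:2608.06348 (2026).

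\bibitem[A2]{A2} O.~Abas, {\it Random width and brightness: polyhedral density theory, reconstruction, and Gaussian identifiability}, arXiv:2609.26202 (2026).

\bibitem[Ga]{Ga} R.~J.~Gardner, {\it Geometric Tomography}, second edition, Cambridge University Press, Cambridge, 2006.

\bibitem[Gr]{Gr} H.~Groemer, {\it Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, Cambridge, 1996.

\bibitem[KYZ]{KYZ} J.~Kim, V.~Yaskin, and A.~Zvavitch, {\it Distribution functions of sections and projections of convex bodies}, arXiv:1512.07289 (2015).

\end{thebibliography}

\end{document}
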